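\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[4]

\begin{document}

\title{Necessary and Sufficient Stability Criteria and Floquet Theory for Time-Varying Fractional-Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stability of time-varying systems of fractional order $\alpha\in(0,1)$ is studied. Their transition matrices have no semigroup property, but they are shown to obey an exact averaged form of it, which leads to a sharp comparison principle. For linear systems with arbitrary bounded coefficients, uniform asymptotic stability is proved to be equivalent to decay at the rate $t^{-\alpha}$, to input-to-state stability, and to a test on time windows of one fixed length. For periodic coefficients a Floquet representation is obtained, and asymptotic stability is shown to hold if and only if the fractional Hill problem has no eigenvalue in the closed right half-plane. This settles a problem left open by Haacker et al. The results give stability and instability by the first approximation for nonlinear systems, and are illustrated by two examples.
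\end{abstract}

\section{Introduction}

Long memory and time-varying parameters often occur in the same model. Memory of power-law type, as found in viscoelastic materials and anomalous diffusion, is described by fractional derivatives. Time-varying coefficients appear under parametric excitation, and whenever a nonlinear model is linearized along a non-constant motion. With constant coefficients, the stability of fractional-order systems is well understood. For example, the eigenvalue criterion was given in \cite{Mat}, linearized stability and instability were proved in \cite{CDST1} and \cite{CDST2}, a Perron-type theorem was obtained in \cite{CDT1}, and algebraic decay was studied in \cite{CTT} and \cite{LCP}.

Much less is known when the coefficients depend on time. Transition matrices and representation formulas were constructed in \cite{Bou} and \cite{Gom2}. Stability was proved in \cite{CDT2} and \cite{GD} for small or vanishing perturbations of a stable constant matrix, and in \cite{TT} for systems that have a convex Lyapunov function. These conditions are only sufficient.

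For ordinary differential equations, by contrast, exact criteria are classical \cite{DK}. Uniform asymptotic stability implies exponential decay (Persidskii), it is equivalent to boundedness under bounded inputs (Bohl and Perron), and in the periodic case it is decided by the Floquet exponents. The usual proofs iterate the identity $\Phi(t,s)=\Phi(t,r)\Phi(r,s)$ for the transition matrix. However, this identity fails for $\alpha<1$, and contraction over one time window can no longer be iterated. Related theories for Volterra equations, such as \cite{HM} and \cite{Thi}, do not to our knowledge cover the statements proved below.

Very recently, Haacker et al.\ \cite{Haa} examined periodic solutions of Liouville--Weyl equations. They introduced a fractional Hill problem and showed that it detects exponentially growing solutions but cannot describe decaying ones. They pointed out that a rigorous Floquet theory is lacking in spite of earlier attempts such as \cite{Iom}, and that they knew of no stability result for linear time-varying Caputo systems beyond small perturbations. In particular, it remained open whether the absence of Hill eigenvalues in the closed right half-plane implies stability.

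In the present paper we answer this question and also characterize stability for general bounded coefficients. The starting point is the identity
\begin{equation}\label{avg}
\Phi(t,s)=\frac{1}{t-s}\int_s^t\Phi(t,r)\big(\alpha\Phi(r,s)+(1-\alpha)I\big)\dd r .
\end{equation}
It allows the solutions to grow temporarily and requires contraction only on average. From it we derive fractional versions of the Persidskii, Bohl--Perron and Datko theorems, with the optimal decay rate. For periodic systems we then identify the part of the solution that the Hill problem does not see: when zero is not an exponent, it is $t^{-\alpha}$ times a periodic matrix, up to smaller terms. We also prove that the Hill criterion is necessary and sufficient, and that stability can be certified by a finite Hill matrix.

Section \ref{sec2} formulates the problem and proves the comparison principles. Persidskii-type and Floquet-type theorems are given in Sections \ref{sec3} and \ref{sec4}, respectively. Section \ref{sec5} applies them to nonlinear systems, Section \ref{sec6} contains the examples, and Section \ref{sec7} concludes.

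\section{\label{sec2}Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

Let $\alpha\in(0,1)$ and $J=[0,\infty)$. We write $|\cdot|$ for the Euclidean norm and its induced matrix norm, and $\|\cdot\|$ for the supremum norm of a function. Convolution on $J$ is denoted by $*$, and $\hat y(\sigma)=\int_0^\infty\e^{-\sigma\tau}y(\tau)\dd\tau$. Complex powers are principal values, and $E_\alpha$, $E_{\alpha,\alpha}$ are the Mittag-Leffler functions. Constants $C$ do not depend on the time variables and may change from line to line. For $\beta>0$ put $k_\beta(\tau)=\tau^{\beta-1}/\Gamma(\beta)$, so that
\begin{equation}\label{kb}
k_\beta*k_\gamma=k_{\beta+\gamma},\qquad \tau k_\beta(\tau)=\beta k_{\beta+1}(\tau),\qquad \hat k_\beta(\sigma)=\sigma^{-\beta}.
\end{equation}

We consider the system
\begin{equation}\label{sys}
D^\alpha x(t)=f(t,x(t),u(t)),\quad t>t_0\in J,\qquad x(t)=\xi(t),\quad t\le t_0 .
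\end{equation}
Here $D^\alpha$ is the Liouville--Weyl derivative, the history $\xi$ is bounded and continuous, and the input $u$ is bounded and measurable. The function $f$ is measurable in $t$ and continuous in $(x,u)$. On bounded sets of $(x,u)$ it is bounded and Lipschitz in $x$, uniformly in $t$. A solution is a continuous function $x\colon[t_0,t_1)\to\mathbf R^n$ such that, for $t>t_0$,
\begin{equation}\label{mild}
x(t)=\int_{t_0}^tk_\alpha(t-s)\big(f(s,x(s),u(s))+h_\xi(s)\big)\dd s,\quad
h_\xi(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^{t_0}\frac{\xi(s)\dd s}{(t-s)^{1+\alpha}} .
\end{equation}
For the histories admitted in \cite{Haa}, an integration by parts shows that this is the integral form of the problem studied there. Note that $|h_\xi(t)|\le\|\xi\|k_{1-\alpha}(t-t_0)$. If $\xi\equiv x_0$, then $h_\xi(t)=k_{1-\alpha}(t-t_0)x_0$, and (\ref{mild}) is the Caputo problem with initial time $t_0$ and initial value $x_0$. By the usual contraction argument, solutions are unique and can be continued as long as they stay bounded.

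Our main object is the linear system
\begin{equation}\label{lin}
D^\alpha x(t)=A(t)x(t)+u(t),
\end{equation}
where $A\colon J\to\mathbf R^{n\times n}$ is a Borel function with $|A(t)|\le a$. For kernels defined for $t>s$, write $(F\circ H)(t,s)=\int_s^tF(t,r)H(r,s)\dd r$ and $(AF)(t,s)=A(t)F(t,s)$. We identify $k_\beta$ with the kernel $k_\beta(t-s)I$ and set
\begin{equation}\label{series}
G=k_\alpha+k_\alpha\circ Ak_\alpha+k_\alpha\circ Ak_\alpha\circ Ak_\alpha+\cdots,\qquad \Phi=G\circ k_{1-\alpha}.
\end{equation}
Successive approximation in (\ref{mild}) shows that the solution of (\ref{lin}) is
\begin{equation}\label{voc}
x(t)=\int_{t_0}^tG(t,s)\big(h_\xi(s)+u(s)\big)\dd s .
\end{equation}
Thus $\Phi(t,t_0)x_0$ is the Caputo solution for $u=0$, and $\Phi(s,s)=I$. The functions $(t-s)^{1-\alpha}G(t,s)$, and hence $\Phi(t,s)$, are continuous for $t\ge s$ \cite{Gom2}. By (\ref{kb}) and (\ref{series}),
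\begin{equation}\label{apriori}
\varphi(\tau):=\sup_{s\in J}|\Phi(s+\tau,s)|\le E_\alpha(a\tau^\alpha),\qquad
g(\tau):=\sup_{s\in J}|G(s+\tau,s)|\le\sum_{j\ge0}a^jk_{(j+1)\alpha}(\tau).
\end{equation}

\begin{definition}
System (\ref{lin}) is called
\begin{enumerate}
\item uniformly asymptotically stable (UAS) if $\varphi(\tau)\to0$ as $\tau\to\infty$;
\item Mittag-Leffler stable (MLS) if $\varphi(\tau)\le C(1+\tau)^{-\alpha}$;
\item bounded-input bounded-state stable (BIBS) if, for $t_0=0$ and $\xi=0$, every bounded input gives a bounded solution;
\item input-to-state stable (ISS) if $|x(t)|\le C(1+t-t_0)^{-\alpha}\|\xi\|+C\|u\|$ for all $t\ge t_0\in J$ and all $\xi$ and $u$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $u=0$ and $f(t,0,0)=0$. The zero solution of (\ref{sys}) is called
\begin{enumerate}
\item locally MLS if there is a $\delta>0$ such that $\|\xi\|\le\delta$ implies $|x(t)|\le C(1+t-t_0)^{-\alpha}\|\xi\|$ for all $t\ge t_0\in J$;
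\item unstable if, for some $t_0$ and $\eta>0$, there are arbitrarily small constant histories whose solutions leave the ball $|x|<\eta$.
\end{enumerate}
\end{definition}

UAS involves only constant histories and prescribes no rate. ISS involves all bounded histories and inputs, and prescribes the rate $t^{-\alpha}$.

\subsection{Composition Identities and Comparison Principles}

Put $(\mathcal TF)(t,s)=(t-s)F(t,s)$. Commutation with the time variable is a familiar device for proving off-diagonal decay of inverses \cite{Jaf}. For power kernels it gives closed identities.

\begin{lemma}\label{L1}
We have $\mathcal TG=\alpha\,\Phi\circ G$ and $\mathcal T\Phi=\alpha\,\Phi\circ\Phi+(1-\alpha)\,\Phi\circ k_1$. The second identity is (\ref{avg}).
\end{lemma}

\begin{proof}
Clearly $\mathcal T(F\circ H)=\mathcal TF\circ H+F\circ\mathcal TH$ and $\mathcal T(AF)=A\,\mathcal TF$. By (\ref{kb}), $\mathcal Tk_\alpha=\alpha\,k_\alpha\circ k_{1-\alpha}\circ k_\alpha$. Let $G_j$ be the term of (\ref{series}) that contains $A$ exactly $j$ times. Applying $\mathcal T$ to each factor $k_\alpha$ in turn gives
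\[
\mathcal TG_j=\alpha\sum_{i=0}^jG_i\circ k_{1-\alpha}\circ G_{j-i}.
\]
Since $|G_j|\le a^jk_{(j+1)\alpha}$, we may sum over $j$. This gives $\mathcal TG=\alpha\,G\circ k_{1-\alpha}\circ G=\alpha\,\Phi\circ G$. Finally,
\[
\mathcal T\Phi=\mathcal TG\circ k_{1-\alpha}+(1-\alpha)\,G\circ k_{2-\alpha}=\alpha\,\Phi\circ\Phi+(1-\alpha)\,\Phi\circ k_1 .
\]
\end{proof}

\begin{definition}
For $\sigma>0$, $T\in(0,\infty]$ and a kernel $F$, let
\[
\|F\|_{\sigma,T}=\sup_{t\in J}\int_{\max\{t-T,0\}}^t\e^{-\sigma(t-s)}|F(t,s)|\dd s .
\]
The number $N_T(\sigma)=\sigma\|\Phi\|_{\sigma,T}$ is called the mean gain of (\ref{lin}) on windows of length $T$.
\end{definition}

By Fubini's theorem, $\|F\circ H\|_{\sigma,T}\le\|F\|_{\sigma,T}\|H\|_{\sigma,T}$. Also $\|k_\beta\|_{\sigma,T}\le\sigma^{-\beta}$. By (\ref{apriori}), for $T<\infty$ the mean gain is positive, finite and continuous in $T$, and it increases to $N_\infty(\sigma)$ as $T\to\infty$.

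\begin{lemma}\label{L2}
Let $\sigma_0>0$ and $\theta\in(0,1)$.
\begin{enumerate}
\item If $N_T(\sigma_0)+1/(\sigma_0T)\le\theta$ for some $T<\infty$, then $N_\infty(\sigma_0)\le\theta$.
\item If $N_\infty(\sigma_0)\le\theta$, then
\[
N_\infty(\sigma)\le\frac{\sigma^\alpha}{\sigma^\alpha+c},\quad 0<\sigma\le\sigma_0,\qquad\text{where } c=\sigma_0^\alpha\Big(\frac1\theta-1\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every $L<\infty$, Lemma \ref{L1} gives
\begin{equation}\label{quad}
\sigma^2\|\mathcal T\Phi\|_{\sigma,L}\le\alpha N_L(\sigma)^2+(1-\alpha)N_L(\sigma).
\end{equation}

1. Let $L\ge T$. Where $t-s\ge T$ we have $|\Phi|\le|\mathcal T\Phi|/T$. Hence, at $\sigma=\sigma_0$,
\[
N_L\le N_T+\frac{\alpha N_L^2+(1-\alpha)N_L}{\sigma_0T}.
\]
So $N_L\le1$ implies $N_L\le\theta$. Since $N_L$ is continuous in $L$ and $N_T\le\theta$, we get $N_L\le\theta$ for all $L\ge T$.

2. Fix $L<\infty$ and write $N=N_L$. For $0<\sigma'<\sigma$ we have $0\le\e^{-\sigma'\tau}-\e^{-\sigma\tau}\le(\sigma-\sigma')\tau\e^{-\sigma'\tau}$, and therefore
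\[
0\le\|\Phi\|_{\sigma',L}-\|\Phi\|_{\sigma,L}\le(\sigma-\sigma')\|\mathcal T\Phi\|_{\sigma',L}.
\]
Thus $N$ is locally Lipschitz. By (\ref{quad}), $-\sigma^2(N/\sigma)'\le\alpha N^2+(1-\alpha)N$ almost everywhere, that is,
\begin{equation}\label{logistic}
\sigma N'(\sigma)\ge\alpha N(\sigma)\big(1-N(\sigma)\big).
\end{equation}
It follows that $\sigma^\alpha(1/N(\sigma)-1)$ is non-increasing. It is at least $c$ at $\sigma_0$, hence at least $c$ on $(0,\sigma_0]$. Now let $L\to\infty$.
\end{proof}

The bound in Item 2 is attained for $A=-cI$. The next lemma transfers estimates from $\Phi$ to $G$.

\begin{lemma}\label{L3}
Let $\sigma_1=(1+a)^{1/\alpha}$. Then $\hat g(\sigma)\le1$ for $\sigma\ge\sigma_1$, and
\[
\hat g(\sigma)\le\exp\Big(\alpha\int_\sigma^{\sigma_1}\hat\varphi(\rho)\dd\rho\Big),\qquad0\le\sigma\le\sigma_1 .
\]
\end{lemma}

\begin{proof}
By (\ref{apriori}), $\hat g(\sigma)\le1/(\sigma^\alpha-a)\le1$ for $\sigma\ge\sigma_1$. Lemma \ref{L1} gives
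\begin{equation}\label{gineq}
\tau g(\tau)\le\alpha(\varphi*g)(\tau).
\end{equation}
Hence $Y(\sigma)=\int_0^L\e^{-\sigma\tau}g(\tau)\dd\tau$ satisfies $-Y'\le\alpha\hat\varphi Y$ and $Y(\sigma_1)\le1$. Integrate $Y'/Y$ and let $L\to\infty$.
\end{proof}

\section{\label{sec3}Persidskii-Type Stability Theorems}

In this section $A$ is an arbitrary bounded Borel function. The following theorem is our first main result.

\begin{theorem}\label{T1}
(Persidskii and Bohl--Perron Theorem) The following conditions on (\ref{lin}) are equivalent.
\begin{align*}
\mathrm{(A_1).}\;\;&\text{The system is UAS.}\\
\mathrm{(A_2).}\;\;&N_T(\sigma)+1/(\sigma T)<1\text{ for some }\sigma>0\text{ and }T<\infty.\\
\mathrm{(A_3).}\;\;&N_\infty(\sigma)<1\text{ for some }\sigma>0.\\
\mathrm{(A_4).}\;\;&\text{The system is MLS.}\\
\mathrm{(A_5).}\;\;&g(\tau)\le C\min\{\tau^{\alpha-1},\tau^{-1-\alpha}\}.\\
\mathrm{(A_6).}\;\;&\text{The system is ISS.}\\
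\mathrm{(A_7).}\;\;&\text{The system is BIBS.}\\
\mathrm{(A_8).}\;\;&\textstyle\sup_{t\in J}\int_0^t|\Phi(t,s)|^p\dd s<\infty\text{ for some }p\in[1,\infty).
\end{align*}
\end{theorem}

\begin{proof}
$\mathrm{(A_1)\Rightarrow(A_2)}$. The function $\varphi$ is bounded and tends to zero, so $N_\infty(\sigma)\le\sigma\hat\varphi(\sigma)\to0$ as $\sigma\to0$. Choose first $\sigma$ small and then $T$ large.

$\mathrm{(A_2)\Rightarrow(A_3)}$. This is Item 1 of Lemma \ref{L2}.

$\mathrm{(A_3)\Rightarrow(A_4)}$. By Item 2 of Lemma \ref{L2}, there are $\sigma_0,c>0$ with $N_\infty(\sigma)\le\sigma^\alpha/c$ for $\sigma\le\sigma_0$. Let $\tau=t-s\ge1/\sigma_0$. Taking $\sigma=1/\tau$ gives
\[
\int_s^t|\Phi(t,r)|\dd r\le\e\tau N_\infty(1/\tau)\le\frac{\e}{c}\tau^{1-\alpha}.
\]
Insert this in (\ref{avg}). Since $|\Phi(s,s)|=1$, we obtain
\begin{equation}\label{raz}
|\Phi(t,s)|\le\frac{\e}{c}\tau^{-\alpha}\max_{s\le r\le t}|\Phi(r,s)| .
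\end{equation}
For $\tau\ge\tau_0:=\max\{1/\sigma_0,(2\e/c)^{1/\alpha}\}$, the factor before the maximum is at most $1/2$. Hence the maximum of $|\Phi(\cdot,s)|$ over any interval $[s,t]$ is attained in $[s,s+\tau_0]$, and so it is at most $E_\alpha(a\tau_0^\alpha)$. Substituting this bound in (\ref{raz}) proves $\mathrm{(A_4)}$.

$\mathrm{(A_4)\Rightarrow(A_5)}$. We have $\hat\varphi(\sigma)\le C\sigma^{\alpha-1}$, which is integrable at zero. By Lemma \ref{L3}, $g$ is integrable on $J$. Splitting the convolution in (\ref{gineq}) at $\tau/2$ gives
\[
\tau g(\tau)\le C\tau^{-\alpha}+C\tau^{1-\alpha}\sup_{[\tau/2,\tau]}g .
\]
Thus $z(\tau)=\tau^{1+\alpha}g(\tau)$ satisfies $z(\tau)\le C+C\tau^{-\alpha}\sup_{(0,\tau]}z$. By (\ref{apriori}), $z$ is bounded on bounded intervals. Since $C\tau^{-\alpha}\le1/2$ for large $\tau$, it is bounded on $(0,\infty)$. The bound $g(\tau)\le C\tau^{\alpha-1}$ for $\tau\le1$ follows from (\ref{apriori}).

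$\mathrm{(A_5)\Rightarrow(A_6)}$. We claim that
\begin{equation}\label{conv}
(g*k_{1-\alpha})(\tau)\le C(1+\tau)^{-\alpha}.
\end{equation}
For $\tau\le1$ this follows from $k_\alpha*k_{1-\alpha}=1$. For $\tau\ge1$, splitting at $\tau/2$ bounds the left side by $\hat g(0)k_{1-\alpha}(\tau/2)+C\tau^{-1-\alpha}k_{2-\alpha}(\tau/2)\le C\tau^{-\alpha}$. Now (\ref{voc}) gives ISS.

$\mathrm{(A_6)}$ implies $\mathrm{(A_1)}$ and $\mathrm{(A_7)}$ by definition.

$\mathrm{(A_7)\Rightarrow(A_3)}$. Apply the uniform boundedness principle to the maps $u\mapsto x(t)$, $t\in J$. It gives $K=\sup_t\int_0^t|G(t,s)|\dd s<\infty$. Therefore $N_\infty(\sigma)\le\sigma\|G\|_{\sigma,\infty}\|k_{1-\alpha}\|_{\sigma,\infty}\le K\sigma^\alpha$, which is less than one for small $\sigma$.

Finally, $\mathrm{(A_4)}$ gives $\mathrm{(A_8)}$ for every $p>1/\alpha$. Conversely, $\mathrm{(A_8)}$ and H\"older's inequality give $N_\infty(\sigma)^p\le C\sigma$, hence $\mathrm{(A_3)}$.
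\end{proof}

Condition $\mathrm{(A_2)}$ concerns windows of fixed length, so it survives perturbations that are small only after integration. This yields a frozen-time theorem and an averaging theorem at once.

\begin{corollary}\label{C1}
(Slow and Fast Variation) Let $\mathcal B$ be a compact set of real matrices whose eigenvalues are nonzero and satisfy $|\arg\lambda|>\alpha\pi/2$, and let $a>0$. There are $T,\varepsilon>0$ with the following property. If $|A(t)|\le a$, and for every $s\in J$ there is a $B_s\in\mathcal B$ with
\begin{equation}\label{close}
\max_{s\le t\le s+T}\Big|\int_s^t(A(r)-B_s)\dd r\Big|\le\varepsilon,
\end{equation}
then (\ref{lin}) is MLS and ISS.
\end{corollary}

\begin{proof}
For each $\delta>0$ one has $|E_\alpha(z)|\le C/(1+|z|)$ in the sector $|\arg z|\ge\alpha\pi/2+\delta$ \cite[Theorem 1.6]{Pod}. Cauchy's formula on a fixed contour around the spectra then gives $|E_\alpha(B\tau^\alpha)|\le C_0(1+\tau)^{-\alpha}$ for all $B\in\mathcal B$. Choose $\sigma$ with $\sigma C_0\int_0^\infty\e^{-\sigma\tau}(1+\tau)^{-\alpha}\dd\tau\le1/4$, and put $T=4/\sigma$.

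We claim that, for small $\varepsilon$, (\ref{close}) implies $|\Phi(t,s)-E_\alpha(B_s(t-s)^\alpha)|\le1/4$ on $[s,s+T]$. Otherwise, after shifting $s$ to zero and passing to a subsequence, there are counterexamples $(A_j,B_j)$ with $B_j\to B$ and $A_j\to B$ weakly$^*$ in $L^\infty(0,T)$. The functions $\Phi_j(\cdot,0)=I+k_\alpha*(A_j\Phi_j(\cdot,0))$ are uniformly bounded and uniformly $\alpha$-H\"older. A further subsequence converges uniformly, and its limit solves $Z=I+k_\alpha*(BZ)$. So the limit is $E_\alpha(Bt^\alpha)$, a contradiction.

It follows that $N_T(\sigma)+1/(\sigma T)\le3/4$, and Theorem \ref{T1} applies.
\end{proof}

The constants in Theorem \ref{T1} are sharp. The threshold $1$ in $\mathrm{(A_2)}$ and $\mathrm{(A_3)}$ cannot be raised, since $A=0$ gives $N_\infty\equiv1$. The powers in $\mathrm{(A_4)}$ and $\mathrm{(A_5)}$ are attained for $A=-I$. In contrast to \cite{CDT1}, \cite{CDT2} and \cite{GD}, the matrix $A(t)$ need not be constant or close to a constant, and no Lyapunov function is assumed.

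\section{\label{sec4}Floquet-Type Stability Theorems}

In this section $A$ is $\omega$-periodic and is extended to $\mathbf R$. Put $\nu=2\pi/\omega$. Let $\mathbf X$ be the Banach space of bounded Borel $\omega$-periodic functions with values in $\mathbf C^n$. Let $\mathbf H$ be the corresponding $L^2$ space, with Fourier coefficients $p_m=\omega^{-1}\int_0^\omega p(t)\e^{-\ii m\nu t}\dd t$, inner product $\langle p,q\rangle=\sum_mp_m^*q_m$ and norm $\|\cdot\|_2$. Substituting $x=\e^{\lambda t}p(t)$ in $D^\alpha x=Ax$ leads to the fractional Hill problem of \cite{Haa}.

\begin{definition}
A number $\lambda$ with $\re\lambda\ge0$ is a Floquet exponent if some nonzero $p\in\mathbf H$ satisfies
\begin{equation}\label{hill}
(\lambda+\ii m\nu)^\alpha p_m=(Ap)_m,\qquad m\in\mathbf Z .
\end{equation}
Exponents are defined modulo $\ii\nu$. We write $\Lambda$ for the set of those with $-\nu/2<\im\lambda\le\nu/2$, and $\sigma_*=\sup(\{0\}\cup\re\Lambda)$.
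\end{definition}

For $\lambda\in\Lambda$ we have $|\lambda+\ii m\nu|\ge|\lambda|$, so (\ref{hill}) gives $|\lambda|^\alpha\le a$. Thus $\Lambda$ lies in the compact set
\[
\Sigma=\{\lambda:\re\lambda\ge0,\ |\im\lambda|\le\nu/2,\ |\lambda|^\alpha\le a\}.
\]

We use the Floquet--Bloch transform in the standard way (see \cite{Kuc}). The additional difficulty is the branch point at $\lambda=0$. On the strip $S=\{|\im\lambda|<\nu\}$, let $W(\lambda)$ be the Fourier multiplier with symbol $1$ at $m=0$ and $(\lambda+\ii m\nu)^{-\alpha}$ at $m\ne0$. Let $\Pi p=p_0$, and define
\[
M_1(\lambda)=I-\Pi-W(\lambda)A,\qquad M(\lambda)=M_1(\lambda)+\lambda^\alpha\Pi .
\]
Then (\ref{hill}) reads $M(\lambda)p=0$. For $s\in\mathbf R$, let $b_s(\lambda)$ be the scalar $\omega$-periodic function given by
\[
b_s(\lambda)(t)=\frac{\omega\e^{-\lambda(t-s)}}{1-\e^{-\lambda\omega}}-\frac1\lambda,\qquad s\le t<s+\omega .
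\]
It is analytic in $\lambda\in S$ for the supremum norm, with bounds independent of $s$. It has mean zero, and its other Fourier coefficients are $\e^{-\ii m\nu s}/(\lambda+\ii m\nu)$.

\begin{lemma}\label{L4}
\begin{enumerate}
\item On both $\mathbf X$ and $\mathbf H$, the operator $M_1(\lambda)$ is analytic in $\lambda\in S$, and $I-M(\lambda)$ is compact. A point $\lambda\in S$ with $\re\lambda\ge0$ is an exponent if and only if $M(\lambda)$ is not invertible on $\mathbf X$. In that case some nonzero $\ell\in\mathbf H$ is orthogonal to the range of $M(\lambda)$.
\item Let $y(t)=\Phi(t,s)v$ for $t\ge s$ and $y(t)=0$ for $t<s$. Suppose that $y(t)=O(\e^{\beta t})$ with $\beta\ge0$. For $\lambda\in S$ with $\re\lambda>\beta$, the function
\[
z(\lambda)(t)=\omega\sum_{j\in\mathbf Z}\e^{-\lambda(t+j\omega-s)}y(t+j\omega)
\]
belongs to $\mathbf X$ and satisfies
\begin{equation}\label{bloch}
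M(\lambda)z(\lambda)=\big(\lambda^{\alpha-1}+b_s(\lambda)\big)v .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Convolution with the periodization of $\e^{-\tau}k_\alpha(\tau)$ has symbol $(1+\ii m\nu)^{-\alpha}$. The symbol of $W(\lambda)$ differs from it by $O((1+|m|)^{-1-\alpha})$, locally uniformly in $S$. Hence $W(\lambda)$ is convolution with a periodic $L^1$ function that depends analytically on $\lambda$. Approximating this function by trigonometric polynomials shows that $W(\lambda)$ is compact on both spaces and maps $\mathbf X$ into continuous functions.

Thus $M(\lambda)$ is Fredholm of index zero on both spaces. If it is not invertible on $\mathbf X$, its kernel contains a nonzero continuous function, so $\lambda$ is an exponent. If $\lambda$ is an exponent, a vector $\ell$ as stated exists. Since $\mathbf X$ is dense in $\mathbf H$, the operator $M(\lambda)$ then cannot map $\mathbf X$ onto $\mathbf X$.

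2. The coefficient $z(\lambda)_m$ is $\e^{-\ii m\nu s}$ times the Laplace transform of $y(s+\cdot)$ at $\lambda+\ii m\nu$. By periodicity, the same relation holds between $Az(\lambda)$ and $Ay$. Transforming the equation $y(t)=v+\int_s^tk_\alpha(t-r)A(r)y(r)\dd r$ gives
\[
z_m=\frac{\e^{-\ii m\nu s}v}{\lambda+\ii m\nu}+(\lambda+\ii m\nu)^{-\alpha}(Az)_m .
\]
Multiplying the equation for $m=0$ by $\lambda^\alpha$, we obtain (\ref{bloch}) almost everywhere. It holds everywhere because $z-b_sv$ and $(I-M)z$ are continuous.
\end{proof}

\begin{theorem}\label{T2}
(Floquet Representation Theorem) For every $\beta>\sigma_*$ we have $\varphi(\tau)\le C_\beta\e^{\beta\tau}$. If $0\notin\Lambda$, then $\Lambda$ is finite and, uniformly in $s$ and $\tau=t-s\ge1$,
\begin{equation}\label{rep}
\Phi(t,s)=\sum_{\lambda\in\Lambda}\sum_{j=0}^{d_\lambda-1}\tau^j\e^{\lambda\tau}P_{\lambda,j}(t,s)+\frac{\tau^{-\alpha}}{\Gamma(1-\alpha)}Q(t)+O(\tau^{-2\alpha}).
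\end{equation}
Here the $d_\lambda$ are positive integers, the matrices $P_{\lambda,j}$ are bounded and $\omega$-periodic in each argument, and $Q$ is the unique $\omega$-periodic solution of $D^\alpha Q=AQ+I$, understood coefficientwise as in (\ref{hill}).
\end{theorem}

\begin{proof}
The analytic Fredholm theorem \cite{Ste} states that an analytic family $I-K(\lambda)$ on a connected open set, with $K(\lambda)$ compact, has a meromorphic inverse as soon as it is invertible at one point. By Lemma \ref{L4} it applies to $M$ on $S\setminus(-\infty,0]$. We therefore use (\ref{bloch}) to continue $z(\lambda)$ meromorphically to this set, and put $F(\lambda)=\e^{\lambda\tau}z(\lambda)(t)$.

By (\ref{apriori}), Item 2 of Lemma \ref{L4} applies when $\re\lambda$ is large. There $F(\lambda)=\omega\sum_j\e^{-\lambda j\omega}y(t+j\omega)$. Hence, for large $c$ and any $\theta\in(-\nu,0)$,
\begin{equation}\label{inv}
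\Phi(t,s)v=\frac1{2\pi\ii}\int_{c+\ii\theta}^{c+\ii(\theta+\nu)}F(\lambda)\dd\lambda .
\end{equation}
Moreover $F(\lambda+\ii\nu)=F(\lambda)$ for large $\re\lambda$, and by continuation this holds throughout $-\nu<\im\lambda<0$. So the horizontal sides cancel when the segment in (\ref{inv}) is moved to the left. Moving it to $\re\lambda=\beta>\sigma_*$ crosses no pole and proves the first assertion.

Now let $0\notin\Lambda$, so that $M(0)=M_1(0)$ is invertible. There is a $\delta_0\in(0,\nu/4)$ such that $M^{-1}$ and $M_1^{-1}$ exist and are bounded for $|\lambda|\le\delta_0$, including both sides of the cut. The compact set
\[
\{-\delta_0/2\le\re\lambda\le c,\ |\im\lambda|\le3\nu/4,\ |\lambda|\ge\delta_0\}
\]
misses the cut and so contains finitely many poles of $M^{-1}$. Hence $\Lambda$ is finite. Choose $\delta\in(0,\delta_0/2)$ small and $\theta$ slightly above $-\nu/2$. Then the poles in the rectangle $-\delta\le\re\lambda\le c$, $\theta\le\im\lambda\le\theta+\nu$ are exactly the points of $\Lambda$, and they lie in its interior.

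Move the segment in (\ref{inv}) to $\re\lambda=-\delta$, with a loop around $[-\delta,0]$. The Laurent coefficients of $z(\lambda)(t)$ at the poles are bounded and periodic in $t$ and in $s$, so the residues give the double sum in (\ref{rep}). The vertical pieces contribute $O(\e^{-\delta\tau})$. On the loop, $M^{-1}=M_1^{-1}+O(|\lambda|^\alpha)=M(0)^{-1}+O(|\lambda|^\alpha)$, and therefore
\[
z(\lambda)=\lambda^{\alpha-1}M(0)^{-1}v+M_1(\lambda)^{-1}b_s(\lambda)v+O(|\lambda|^{2\alpha-1})|v| .
\]
All terms are $o(1/|\lambda|)$, so the loop can be collapsed onto the two sides of the cut. The second term is analytic at zero and contributes nothing. The third contributes $O(\int_0^\delta\e^{-r\tau}r^{2\alpha-1}\dd r)=O(\tau^{-2\alpha})$. The first contributes $(M(0)^{-1}v)(t)$ times
\[
\frac{\sin\pi\alpha}{\pi}\int_0^\delta\e^{-r\tau}r^{\alpha-1}\dd r=\frac{\tau^{-\alpha}}{\Gamma(1-\alpha)}+O(\e^{-\delta\tau}).
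\]
Define $Qv=M(0)^{-1}v$. The equation $M(0)Qv=v$ says that $(AQ)_0=-I$ and $(\ii m\nu)^\alpha Q_m=(AQ)_m$ for $m\neq0$. This is the equation $D^\alpha Q=AQ+I$.
\end{proof}

We can now state the second main result.

\begin{theorem}\label{T3}
(Floquet Theorem for Stability) For periodic $A$, the following conditions are equivalent.
\begin{align*}
\mathrm{(B_1).}\;\;&\Lambda=\emptyset.\\
\mathrm{(B_2).}\;\;&\Phi(t,s)\to0\text{ as }t\to\infty,\text{ for each }s\in[0,\omega).\\
\mathrm{(B_3).}\;\;&\text{Conditions }\mathrm{(A_1)}\text{--}\mathrm{(A_8)}\text{ hold.}
\end{align*}
Moreover, for every $\lambda_0\in\Lambda$ there are $s\in[0,\omega)$ and $v\in\mathbf R^n$ with
\begin{equation}\label{seen}
\limsup_{t\to\infty}\e^{-t\re\lambda_0}|\Phi(t,s)v|>0 .
\end{equation}
\end{theorem}

\begin{proof}
If $\Lambda=\emptyset$, then (\ref{rep}) gives $\mathrm{(A_1)}$, and Theorem \ref{T1} gives $\mathrm{(B_3)}$. Clearly $\mathrm{(B_3)}$ implies $\mathrm{(B_2)}$, and (\ref{seen}) shows that $\mathrm{(B_2)}$ implies $\mathrm{(B_1)}$. It remains to prove (\ref{seen}).

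Suppose that it fails for all $s$ and $v$. Then (\ref{bloch}) holds at $\lambda=\lambda_0+\varepsilon$ for every $\varepsilon>0$, and the series defining $z$ shows that $\varepsilon\|z(\lambda_0+\varepsilon)\|\to0$ as $\varepsilon\to0$. Let $\ell\ne0$ be orthogonal to the range of $M(\lambda_0)$.

If $\lambda_0\ne0$, then $M(\lambda_0+\varepsilon)=M(\lambda_0)+O(\varepsilon)$. Pairing (\ref{bloch}) with $\ell$ and letting $\varepsilon\to0$ gives
\[
\lambda_0^{\alpha-1}\ell_0^*v+\sum_{m\ne0}\frac{\ell_m^*v}{\lambda_0+\ii m\nu}\e^{-\ii m\nu s}=0\qquad\text{for all }s\text{ and }v .
\]
This Fourier series in $s$ converges absolutely, so all its coefficients vanish. Hence $\ell=0$, a contradiction.

If $\lambda_0=0$, then $M(\varepsilon)=M(0)+\varepsilon^\alpha\Pi+O(\varepsilon)$, and the same pairing gives
\[
\varepsilon^{\alpha-1}\ell_0^*v+\langle\ell,b_s(\varepsilon)v\rangle=\varepsilon^\alpha\ell_0^*z(\varepsilon)_0+o(1).
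\]
Multiplying by $\varepsilon^{1-\alpha}$ and letting $\varepsilon\to0$ shows that $\ell_0=0$. The relation then reduces to $\langle\ell,b_s(0)v\rangle=0$ for all $s$ and $v$. As before, $\ell=0$.
\end{proof}

The criterion can be checked with finite matrices. Let $H_L(\lambda)$ be the block matrix with entries $(\lambda+\ii m\nu)^\alpha\delta_{mj}I-A_{m-j}$, where $|m|,|j|\le L$ and $A_m$ are the Fourier coefficients of $A$. Put $\rho_L=((L+\frac12)\nu)^\alpha$. For those $L$ with $\rho_L>a$, define
\[
\varepsilon_L=\frac{a^2}{\rho_L-a},\qquad\Lambda_L=\{\lambda\in\Sigma: s_{\min}(H_L(\lambda))\le\varepsilon_L\},
\]
where $s_{\min}$ is the smallest singular value.

\begin{corollary}\label{C2}
(Hill's Method) We have $\Lambda\subset\Lambda_L$, and every limit of points $\lambda_L\in\Lambda_L$ along a sequence $L\to\infty$ is a Floquet exponent. Hence (\ref{lin}) is UAS if and only if $\Lambda_L=\emptyset$ for some $L$.
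\end{corollary}

\begin{proof}
Let $\lambda\in\Lambda$, and split a solution of (\ref{hill}) as $p=p'+p''$, where $p'$ contains the modes $|m|\le L$. The equations with $|m|>L$ give $(\rho_L-a)\|p''\|_2\le a\|p'\|_2$, so $p'\ne0$. The other equations give $\|H_L(\lambda)p'\|_2\le a\|p''\|_2\le\varepsilon_L\|p'\|_2$.

Conversely, let $\lambda_L\to\lambda$, and take unit vectors $p^L$ with $\|H_L(\lambda_L)p^L\|_2\le\varepsilon_L$. Then $\sum_m|\lambda_L+\ii m\nu|^{2\alpha}|p^L_m|^2\le(a+\varepsilon_L)^2$, so a subsequence of $p^L$ converges in $\mathbf H$. The limit is a unit vector satisfying (\ref{hill}). The last assertion follows from the compactness of $\Sigma$ and Theorem \ref{T3}.
\end{proof}

The analysis in \cite{Haa} gives growing solutions from Hill eigenvalues with positive real part. Theorem \ref{T3} supplies the converse, includes the imaginary axis, and shows that every exponent is already visible in a Caputo solution. It is also shown in \cite{Haa} that there are no exponentially decaying Floquet solutions. The term $\tau^{-\alpha}Q(t)/\Gamma(1-\alpha)$ in (\ref{rep}) is what takes their place. Since $(AQ)_0=-I$, the function $Qv$ does not vanish identically for any $v\ne0$. So, in the stable case, no nonzero Caputo solution is $o(t^{-\alpha})$.

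\section{\label{sec5}Stability of Nonlinear Fractional-Order Systems}

We now return to (\ref{sys}). First let $u=0$ and $f(t,x,0)=A(t)x+R(t,x)$.

\begin{theorem}\label{T4}
(First Approximation Theorem)
\begin{enumerate}
\item If (\ref{lin}) is UAS and $R(t,x)=o(|x|)$ as $x\to0$, uniformly in $t$, then the zero solution of (\ref{sys}) is locally MLS.
\item If $A$ is periodic with $\sigma_*>0$, and $|R(t,x)|\le K_1|x|^{1+\gamma}$ for $|x|\le\rho$ with some $K_1,\gamma,\rho>0$, then the zero solution is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula (\ref{voc}) holds with $R(s,x(s))$ in place of $u(s)$.

1. Put $w(\tau)=(1+\tau)^{-\alpha}$. By Theorem \ref{T1} and (\ref{conv}), there is a $K\ge1$ with $g*k_{1-\alpha}\le Kw$ and $g*w\le Kw$. Choose $\rho>0$ such that $|R(t,x)|\le|x|/(2K)$ for $|x|\le\rho$, and let $\|\xi\|<\rho/(2K)$. As long as $|x|\le\rho$, the function $Z(t)=\max_{t_0\le s\le t}|x(s)|/w(s-t_0)$ satisfies $Z\le K\|\xi\|+Z/2$. Thus $Z\le2K\|\xi\|<\rho$. So the solution never reaches $|x|=\rho$, and the estimate holds for all time.

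2. We follow the classical instability argument (see \cite{Hen}). Choose $\lambda_0\in\Lambda$ and $\beta\in(0,\re\lambda_0)$ with $\kappa:=(1+\gamma)\beta>\sigma_*$. By Theorem \ref{T2} and Lemma \ref{L3}, $\hat g(\kappa)<\infty$. By (\ref{seen}), there is a solution $y=\Phi(\cdot,t_0)v$ for which $\e^{-\beta t}|y(t)|$ is unbounded. Put
\[
Y(t)=\max_{t_0\le s\le t}\e^{\beta(t-s)}|y(s)| .
\]
Then $|y(s)|\le Y(s)\le\e^{-\beta(t-s)}Y(t)$ for $s\le t$, and there are times $t_j$ with $Y(t_j)=|y(t_j)|\to\infty$. Fix $\eta\in(0,\rho/2]$ with $2^{1+\gamma}K_1\hat g(\kappa)\eta^\gamma\le1/2$. Let $x$ be the solution with constant history $\delta_jv$, where $\delta_j=\eta/Y(t_j)$. As long as $t\le t_j$ and $|x|\le2\delta_jY$ on $[t_0,t]$, we have
\[
|x(t)-\delta_jy(t)|\le K_1\hat g(\kappa)\big(2\delta_jY(t)\big)^{1+\gamma}\le\tfrac12\delta_jY(t).
\]
Hence the bound $|x|\le2\delta_jY$ persists up to $t_j$, and $|x(t_j)|\ge\eta/2$. Since $\delta_j\to0$, the zero solution is unstable.
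\end{proof}

An $\omega$-periodic function $x^*$ is a periodic solution of (\ref{sys}) if, for every $t_0$, it solves (\ref{mild}) with its own past as the history. Since $h_\xi$ is linear in $\xi$, the deviation $x-x^*$ solves a system of the form just considered, with history $\xi-x^*$. Theorems \ref{T3} and \ref{T4} therefore give the following corollary.

\begin{corollary}\label{C3}
(Periodic Solutions) Let $u=0$, and let $f$ be $\omega$-periodic in $t$ and twice continuously differentiable in $x$, with derivatives bounded on bounded sets uniformly in $t$. Let $x^*$ be an $\omega$-periodic solution, and put $A(t)=\partial_xf(t,x^*(t),0)$. If $\Lambda=\emptyset$, then $x^*$ is locally MLS. If $\Lambda$ contains a point with positive real part, then $x^*$ is unstable.
\end{corollary}

Global statements follow from Lyapunov functions whose rate may change sign. For integer-order systems, the device of requiring only that the rate generate a stable scalar equation was developed in \cite{Zhou} and was used for ISS of stochastic delay systems in \cite{ZL}.

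\begin{theorem}\label{T5}
(Lyapunov Theorem for ISS) Let $V\colon\mathbf R^n\to J$ be convex with a locally Lipschitz gradient. Let $\psi,\varpi\in\mathcal K_\infty$, and let $\mu$ be a bounded Borel function. Suppose that
\begin{align*}
\mathrm{(H_1).}\;\;&V(x)\ge\psi(|x|)\text{ and }\nabla V(x)\cdot f(t,x,u)\le\mu(t)V(x)+\varpi(|u|).\\
\mathrm{(H_2).}\;\;&\text{The scalar system }D^\alpha y=\mu(t)y\text{ is UAS.}
\end{align*}
Then every Caputo solution of (\ref{sys}) exists for all $t\ge t_0$ and satisfies
\[
\psi(|x(t)|)\le C(1+t-t_0)^{-\alpha}V(x_0)+C\varpi(\|u\|).
\]
\end{theorem}

\begin{proof}
We use the convexity inequality of \cite[Section 3]{Gom1}, applied to $V(x_0+\cdot)-V(x_0)$. It states that if $x=x_0+k_\alpha*q$ on a compact interval with $q$ bounded, then $V(x)=V(x_0)+k_\alpha*w$ with $w$ bounded and $w\le\nabla V(x)\cdot q$ almost everywhere. Hence $V(x(t))$ solves $D^\alpha y=\mu y+\tilde u$ with some locally bounded $\tilde u\le\varpi(\|u\|)$.

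Let $G_\mu$ be the kernel (\ref{series}) for this scalar system, and let $b>\|\mu\|$. The kernel $G_{-b}(\tau)=\tau^{\alpha-1}E_{\alpha,\alpha}(-b\tau^\alpha)$ is non-negative, because $E_\alpha(-\cdot)$ is completely monotone \cite{Pol}. Therefore
\[
G_\mu=G_{-b}+G_{-b}\circ(\mu+b)G_{-b}+\cdots\ge0 .
\]
The estimate now follows from (\ref{voc}), $\mathrm{(A_4)}$ and $\mathrm{(A_5)}$. It also excludes finite escape times.
\end{proof}

Theorem \ref{T4} extends the stability theorem of \cite{CDST1} from constant to arbitrary bounded linear parts, and the instability criterion of \cite{CDST2} to periodic linear parts when the remainder is $O(|x|^{1+\gamma})$. Theorem \ref{T5} removes the sign restriction on the derivative of $V$ imposed in \cite{TT}. Condition $\mathrm{(H_2)}$ differs from its integer-order counterpart, as Example 1 shows.

\section{\label{sec6}Examples}

We give one periodic and one non-periodic example. Both are treated analytically.

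\textbf{Example 1}: Consider
\begin{equation}\label{ex1}
D^\alpha x=(-c+b\cos\nu t)x,\qquad c\ge0,\quad b\ne0 .
\end{equation}
For $\alpha=1$ this system is UAS exactly when $c>0$. For $\alpha<1$, put $\kappa=(\nu/2)^\alpha\cos(\alpha\pi/2)$. Then $\re(\lambda+\ii m\nu)^\alpha\ge\kappa$ whenever $m\ne0$, $\re\lambda\ge0$ and $|\im\lambda|\le\nu/2$.

Suppose that $\lambda\in\Lambda$, and write $p=p_0+q$ with $q$ of mean zero. Pairing (\ref{hill}) with $p$ and taking real parts gives
\[
c|p_0|^2+(c+\kappa)\|q\|_2^2\le|b|\big(\sqrt2\,|p_0|\,\|q\|_2+\|q\|_2^2\big).
\]
This is impossible for $p\neq0$ if
\begin{equation}\label{excond}
c>0,\qquad c(c+\kappa-|b|)>b^2/2 .
\end{equation}
By Theorem \ref{T3}, condition (\ref{excond}) implies MLS and ISS. It allows arbitrarily large $|b|$ when $\nu$ is large, although the coefficient in (\ref{ex1}) then changes sign.

A negative mean is nevertheless not enough. Let $\kappa>|b|$ and $\lambda\ge0$, and look for a solution $p=1+q$ of (\ref{hill}). The equations with $m\ne0$ have the form $\mathcal Lq=b\cos\nu t$, where $\re\langle q,\mathcal Lq\rangle\ge(\kappa-|b|)\|q\|_2^2$. By a Neumann series they have a unique solution, which is real and depends continuously on $(\lambda,c)$. The remaining equation is
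\[
\Delta(\lambda,c):=\lambda^\alpha+c-\langle b\cos\nu t,q\rangle=0,\qquad\text{where }0<\langle b\cos\nu t,q\rangle\le\frac{b^2}{2(\kappa-|b|)} .
\]
Thus $\Delta(0,c)<0$ for all small $c>0$, while $\Delta(\lambda,c)\to\infty$ as $\lambda\to\infty$. So there is a positive exponent, and by (\ref{seen}) some Caputo solution grows exponentially.

Finally, add the terms $-x^3+u$ to (\ref{ex1}) and take $V=x^2$. Then $\mathrm{(H_1)}$ holds with $\mu=2(-c+b\cos\nu t)$ and $\varpi(r)=\frac32r^{4/3}$. By (\ref{excond}), Theorem \ref{T5} gives a global ISS estimate whenever $c>0$ and $c(2c+\kappa-2|b|)>b^2$.

\textbf{Example 2}: Let $U$ be the rotation of the plane by an angle $\vartheta\in(\alpha\pi/2,\pi/2)$, and let $B$ be any real $2\times2$ matrix with trace zero. Consider
\[
A(t)=\big(2+\sin(\epsilon t)\sin(\sqrt2\epsilon t)\big)U+\cos\big((t+1/\epsilon)^2\big)B .
\]
The scalar factor in the first term takes values in $[1,3]$, and its derivative is at most $3\epsilon$ in modulus. The integral of the scalar factor in the second term over any subinterval of $J$ is at most $\epsilon$ in modulus. Take $\mathcal B=\{rU:1\le r\le3\}$, and let $B_s$ be the first term of $A(s)$. The left side of (\ref{close}) is then at most $\epsilon(\frac32T^2+|B|)$. By Corollary \ref{C1}, the system is MLS and ISS for small $\epsilon$. By Theorem \ref{T4}, it remains locally MLS under perturbations that are $o(|x|)$ uniformly in $t$.

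Here $B$ may be arbitrarily large, so no smallness condition of the kind used in \cite{CDT2} is involved. Moreover, $\operatorname{tr}A(t)\ge2\cos\vartheta>0$, so $\dot x=A(t)x$ has unbounded solutions. Hence there is no radially unbounded $V$ with $\nabla V(x)\cdot A(t)x\le0$, and the criterion of \cite{TT} does not apply.

\section{\label{sec7}Conclusion}

Necessary and sufficient stability conditions have been established for linear fractional-order systems with bounded time-varying coefficients. They rest on an averaged composition law and the comparison principle that it implies. For periodic systems, the fractional Hill problem has been shown to decide asymptotic stability, and the algebraic part of the solutions has been identified. These results also give linearization and Lyapunov theorems for nonlinear systems. Two critical cases have not been treated: the form of (\ref{rep}) when zero is an exponent, and nonlinear stability when $\Lambda$ is nonempty and lies on the imaginary axis.

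\end{document}
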